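\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title[Autoregressive sequences with logarithmic tails]
{A short proof of persistence asymptotics for autoregressive sequences
with logarithmic tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the null recurrent chain $X_n=aX_{n-1}+\xi_n$, whose positive
innovations have a logarithmically decaying tail. Denisov, Hinrichs, Kolb and
Wachtel constructed a harmonic function for this chain killed below a fixed
level, found bounds and asymptotics for the tail of the killing time, and
proved a conditional functional limit theorem. We give a short self-contained
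proof of these results. The harmonic function and the tail behaviour come from
one optional stopping identity. The limit theorem is obtained by restarting the
chain and selecting its first long excursion.
\end{abstract}
\maketitle

\section{Introduction.}
Fix $a\in(0,1)$ and put $A=1/a$. Given independent, identically distributed,
positive random variables $\xi_1,\xi_2,\ldots$, consider the AR($1$)-sequence
$$
X_n=aX_{n-1}+\xi_n,\quad n\ge1,
$$
and write $\pr_x$ for its law when $X_0=x$. Throughout the paper we assume that
the variables $\eta_n:=\log_A\xi_n$ satisfy
\begin{equation}\label{eq:tail}
\pr(\eta_1>y)\sim\frac cy\quad\text{as }y\to\infty,\quad\text{with }c\in(0,1).
\end{equation}
The chain is then null recurrent, see Zeevi and Glynn~\cite{ZG} and
Zerner~\cite{Zerner}. We are interested in the recurrence time
$$
T:=\inf\{n\ge1:\ X_n\le x_0\}.
$$
For innovations with a finite power moment, the tail of $T$ is exponentially
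small, see \cite{NK,HKW}. Under \eqref{eq:tail} it is regularly varying. This
was proved by Denisov, Hinrichs, Kolb and Wachtel~\cite{DHKW}, and our aim is
to give a simpler proof of their main theorem.

We begin with the scaling limit of $n^{-1}\log_AX_{[nt]}$, which was found by
Buraczewski and Iksanov~\cite{BI}. Let $(t_i,y_i)$ be the atoms of a Poisson
point process on $(0,\infty)^2$ with intensity $c\,y^{-2}\,dt\,dy$, and set
$$
Z_t:=\sup_{i:\,t_i\le t}(t_i+y_i-t)^+,\qquad
Z^z_t:=\max\{z-t,Z_t\},\qquad t\ge0,\ z>0,
$$
where $Z_0=0$. Then $\pr(Z_t^z\le y)=(y/(y+t))^c$ for $y\ge(z-t)^+$, so $Z^z$
is the limiting Markov process of \cite{DHKW} started at $z$. Its hitting time
of zero is $T_0^z:=\inf\{t>0:Z^z_t=0\text{ or }Z^z_{t-}=0\}$. Let $\sigma$ be
the left endpoint of the first excursion interval of $Z$ away from zero whose
length exceeds $1$, and let $\mathbf Q$ be the law of
$(Z_{\sigma+t})_{t\in[0,1]}$. The space $D[0,1]$ carries the $J_1$-topology.

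\begin{theorem}\label{thm:Z}
The law $\mathbf Q$ is non-degenerate, and $\pr(Z^z\in\cdot\,|\,T_0^z>1)$
converges weakly to $\mathbf Q$ on $D[0,1]$ as $z\to0$.
\end{theorem}

Thus $\mathbf Q$ is the measure defined in \cite[Theorem 1(c)]{DHKW}. To state
the main result, put
$$
u_0(z):=\int_0^z\pr(\eta_1>y)\,dy,\qquad U_0(z):=\int_0^ze^{-u_0(y)}\,dy .
$$
Since $zu_0'(z)\to c$, the functions $e^{-u_0}$ and $U_0$ vary regularly, with
indices $-c$ and $1-c$. We write $f\asymp g$ if $f/g$ lies between two positive
constants which depend only on $a$, $x_0$ and the law of $\xi_1$.

\begin{theorem}\label{thm:main}
Let \eqref{eq:tail} hold and let $\pr(ax_0+\xi_1<x_0)>0$.
\begin{itemize}
\item[(i)] There is a positive non-decreasing function $V$ on $(0,\infty)$ with
$V(A^z)\sim U_0(z)$ as $z\to\infty$ and
$$
V(x)=\e_x[V(X_1);T>1],\quad x>x_0.
$$
\item[(ii)] Uniformly in $n\ge1$ and $x>x_0$,
$$
\pr_x(T>n)\asymp\frac{V(x\wedge A^n)}{V(A^n)}.
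$$
In particular, $\pr_x(T>n)\le CV(x)/V(A^n)$.
\item[(iii)] For each $x>x_0$, as $n\to\infty$,
\begin{equation}\label{eq:asymp}
\pr_x(T>n)\sim\frac1{\Gamma(c)\Gamma(2-c)}\,\frac{V(x)}{V(A^n)},
\end{equation}
and the law of $(n^{-1}\log_AX_{[nt]})_{t\in[0,1]}$ under
$\pr_x(\,\cdot\,|\,T>n)$ converges weakly to $\mathbf Q$ on $D[0,1]$.
\end{itemize}
\end{theorem}

\begin{remark}
This is \cite[Theorem 3]{DHKW}, with one necessary correction. The hypothesis
there is $\pr(ax_0+\xi_1\le x_0)>0$, which also allows the law of $\xi_1$ to
have its smallest value, with positive mass, at $(1-a)x_0$. In that one case
the statement is false. Indeed, $X_n-x_0\ge a^n(x-x_0)$, so $T=\infty$ for
every $x>x_0$. For a function $V$ as in (i), the positive martingale $V(X_n)$
would converge, although $\limsup X_n\ge\limsup\xi_n=\infty$.
\end{remark}

In \cite{DHKW} the harmonic function is built from Lyapunov functions for large
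$x_0$ and then extended to lower levels. The bounds use a Doob transform and
estimates for subexponential random sums. The limit theorem rests on the
Lamperti representation of $Z$ and on theorems of Caballero and
Chaumont~\cite{CC} and Durrett~\cite{Durrett}, and \eqref{eq:asymp} is deduced
from it at the end.

We need none of these steps, and use no result of \cite{DHKW} or \cite{BI}.
Instead we adapt two known ideas. The first is a martingale $s^nH_s(X_n)$, where
$H_s$ is a mixture of exponentials. Such martingales go back to Novikov; see
Novikov and Kordzakhia~\cite{NK}, who treat ergodic chains, and
Christensen~\cite{Chr} for a version with series. We observe that they also
exist under \eqref{eq:tail}, and that the undershoot at time $T$ contributes
only a bounded term. The resulting identity \eqref{eq:key} gives (i), (ii) and
\eqref{eq:asymp} for all levels $x_0$ at once. For $Z$, which has no
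undershoot, the Laplace transforms of passage times were computed by Foucart
and Yuan~\cite{FY}. The second idea is due to Bolthausen~\cite{Bolt}: a
conditioned path can be realised as the first long excursion of an unconditioned
one (see also \cite{LS}). It proves Theorem~\ref{thm:Z} and the limit theorem in
(iii) in the same way.

Apart from basic properties of martingales and Poisson processes, we use only
Karamata's Tauberian theorem \cite[Section XIII.5, Theorem 5]{Feller}. It says
that if $(q_n)_{n\ge0}$ is non-negative and monotone, and $\Lambda$ varies
regularly with index $\rho>0$, then, as $s\uparrow1$ and $n\to\infty$,
\begin{equation}\label{eq:karamata}
\sum_{k\ge0}q_ks^k\sim\Lambda\Big(\frac1{1-s}\Big)
\iff \sum_{k=0}^nq_k\sim\frac{\Lambda(n)}{\Gamma(\rho+1)}
\iff q_n\sim\frac{\Lambda(n)}{n\Gamma(\rho)}.
\end{equation}

Section~\ref{sec:Z} deals with $Z$ and Theorem~\ref{thm:Z}. Parts (i), (ii) and
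(iii) of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:harm},
\ref{sec:bounds} and~\ref{sec:asym}, respectively.

\section{Excursions of the limiting process: proof of Theorem~\ref{thm:Z}.}
\label{sec:Z}
Discarding the atoms with $y_i\le\varepsilon$ changes $Z$ by at most
$\varepsilon$ and leaves finitely many atoms in each bounded time interval.
Hence $Z$ is c\`adl\`ag. It can jump only upwards, and only at the times $t_i$.
Its zero set
$$
\cR:=\{t\ge0:\ Z_t=0\text{ or }Z_{t-}=0\}
=[0,\infty)\setminus\bigcup_i\,(t_i,t_i+y_i)
$$
is the random cutout set of Mandelbrot~\cite{Mandelbrot}, see also \cite{FY}.

Let $\cS\subset[0,\infty)$ be closed and contain $0$. We call the components of
$[0,\infty)\setminus\cS$, bounded or not, the \emph{gaps} of $\cS$. Let
$\sigma(\cS)$ be the left endpoint of the first gap longer than $1$, and put
$D_t(\cS):=\inf(\cS\cap[t,\infty))$. Both take values in $[0,\infty]$. We have
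$\sigma=\sigma(\cR)$, and we abbreviate $D_t:=D_t(\cR)$. Note that $T_0^z=D_z$.

\begin{lemma}\label{lem:paths}
For fixed $t,\ell>0$, the following hold almost surely:
\begin{itemize}
\item[(a)] $t\notin\cR$, and $Z$ is continuous and vanishes at all points of
$\cR$;
\item[(b)] $\sigma<\infty$, no gap of $\cR$ has length $\ell$, and $Z$ is
continuous at $\sigma+\ell$.
\end{itemize}
\end{lemma}
\begin{proof}
The number of intervals $(t_i,t_i+y_i)$ containing $t$ is Poisson with mean
$\int_0^tc(t-u)^{-1}du=\infty$, so $\pr(t\in\cR)=0$. By the Mecke formula, the
expected number of atoms with $t_i\in\cR$ is
$\iint\pr(t\in\cR)\,cy^{-2}\,dt\,dy=0$. This proves (a).

There are atoms with $y_i>1$, so $\sigma<\infty$. Let $\mathcal C$ be the
countable set formed by the times $t_i$ and the finite endpoints of the gaps of
$\cR$. The intensity is invariant under $(t,y)\mapsto(\ell t,\ell y)$, so
$\pr(\ell\in\mathcal C-\mathcal C)$ does not depend on $\ell>0$. By Fubini's
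theorem its integral over $\ell$ is zero. Hence it vanishes, and (b) follows.
\end{proof}

We work from now on with realisations for which these properties hold for
$\ell=1$ and all rational $t>0$. The next lemma is deterministic.

\begin{lemma}\label{lem:shift}
Let $\cS_n\subset[0,\infty)$ be closed sets containing $0$ such that
$D_t(\cS_n)\to D_t$ for all rational $t>0$. Then
$\sigma_n:=\sigma(\cS_n)\to\sigma$, and both $(Z_{\sigma_n+t})_{t\le1}$ and
$(Z_{\sigma_n+[nt]/n})_{t\le1}$ converge in $D[0,1]$ to
$(Z_{\sigma+t})_{t\le1}$.
\end{lemma}
\begin{proof}
If a rational $t>\sigma$ is close enough to $\sigma$, then $D_t>t+1$. For large
$n$ we get $D_t(\cS_n)>t+1$, and so $\sigma_n\le t$. Thus
$\limsup\sigma_n\le\sigma$.

Suppose that $\sigma_n\to u$ along a subsequence. Each rational $t\in(u,u+1)$
eventually belongs to $(\sigma_n,\sigma_n+1)$, whence $D_t\ge u+1$. So
$(u,u+1)$ lies in a gap of $\cR$. This gap cannot have length exactly $1$, and
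therefore $\sigma\le u$. We conclude that $\sigma_n\to\sigma$.

The last assertion is clear if $Z$ is replaced by a step function with no jump
at $\sigma$ or $\sigma+1$: for large $n$ the paths take the same successive
values, and their jump times converge. Being continuous at these two points,
$Z$ is a locally uniform limit of such step functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Define stopping times by $\tau_0=0$ and $\tau_{k+1}=D_{\tau_k+z}$, and let
$\cS^z$ be the set of those which are finite. Since $Z_{\tau_k}=0$, the process
$Z_{\tau_k+\cdot}$ depends only on the atoms after time $\tau_k$. By the strong
Markov property of the Poisson process, the successive pieces
$$
\max\{z-t,Z_{\tau_k+t}\},\quad 0\le t<\tau_{k+1}-\tau_k,
$$
are independent copies of $Z^z$ killed at $T_0^z$. In a sequence of independent
copies, the first one to fall in a given set has the law conditioned on that
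set. Consequently,
$$
\big(\max\{z-t,Z_{\sigma(\cS^z)+t}\}\big)_{t\le1}
\quad\text{has the law}\quad\pr(Z^z\in\cdot\,|\,T_0^z>1).
$$
If $\tau_k<t\le\tau_{k+1}$, then $D_t\le\tau_{k+1}\le D_{t+z}$. If moreover
$t\notin\cR$, then $D_{t+z}=D_t$ for small $z$. Hence $D_t(\cS^z)\to D_t$ as
$z\to0$ for all rational $t>0$. By Lemma~\ref{lem:shift}, the displayed path
converges almost surely to $(Z_{\sigma+t})_{t\le1}$.

The limit starts at $0$ and is positive on $(0,1]$, so it has jumps. By
Lemma~\ref{lem:paths}(b) it has no fixed jump time. Thus $\mathbf Q$ is
non-degenerate.
\end{proof}

\section{Construction of the harmonic function.}\label{sec:harm}
\subsection{A martingale}
Let $\varphi(\lambda):=\e e^{-\lambda\xi_1}$.

\begin{lemma}\label{lem:product}
There is $\gamma\in(0,\infty)$ such that
$\prod_{j=0}^{k-1}\varphi(a^j)\sim\gamma e^{-u_0(k)}$ as $k\to\infty$.
\end{lemma}
\begin{proof}
Let $\mathcal E$ be a standard exponential variable independent of $\xi_1$, and
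put $\zeta:=\eta_1-\log_A\mathcal E$. Then
$$
r_j:=1-\varphi(a^j)=\pr(\zeta>j)
\le\pr(\eta_1>j/2)+\pr(\mathcal E<a^{j/2})=O(1/j),
$$
so $\sum_j(\log(1-r_j)+r_j)$ converges. Furthermore,
$$
\sum_{j=0}^{k-1}r_j-u_0(k)
=\e\big[\lceil\zeta\rceil^+\wedge k-\eta_1^+\wedge k\big].
$$
The integrand is bounded in absolute value by the integrable variable
$1+|\log_A\mathcal E|$. By dominated convergence, the right-hand side has a
finite limit.
\end{proof}

Define a decreasing sequence $(g_k)_{k\in\mathbb Z}$ and functions $f_k$ by
$$
g_0:=1/\gamma,\qquad g_{k+1}=\varphi(a^k)g_k,\qquad f_k(y):=g_ke^{-a^ky}.
$$
The point of this definition is that
\begin{equation}\label{eq:step}
\e_yf_k(X_1)=g_k\varphi(a^k)e^{-a^{k+1}y}=f_{k+1}(y).
\end{equation}
By Lemma~\ref{lem:product}, $g_k\sim e^{-u_0(k)}\to0$ as $k\to\infty$. Therefore,
using \eqref{eq:karamata} for the second relation,
\begin{equation}\label{eq:G}
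G(z):=\sum_{0\le k\le z}g_k\sim U_0(z),\qquad
\sum_{k\ge0}s^kg_k\sim\Gamma(2-c)\,U_0\Big(\frac1{1-s}\Big).
\end{equation}

Put $\beta:=(1-a)^{-1}\operatorname{ess\,inf}\xi_1$. The hypothesis on $x_0$
says that $\beta<x_0$, so $x_1:=ax_0+(1-a)\beta$ lies in $(\beta,x_0)$. If
$X_0\ge x_0$, then $X_n\ge x_1$ for all $n\le T$. For $y\ge x_1$ and
$s\in[1/e,1)$ set
$$
H_s(y):=\sum_{k\in\mathbb Z}s^kf_k(y),\qquad W_s(y):=H_s(x_0)-H_s(y).
$$

\begin{lemma}\label{lem:H}
The series $\sum_{k<0}s^kf_k(y)$ converges uniformly in $y\ge x_1$ and
$s\in[1/e,1]$. Moreover, uniformly in $s\in[1/e,1)$ and $A^z\ge x_1$,
\begin{equation}\label{eq:HW}
H_s(x_0)=\sum_{k\ge0}s^kg_k+O(1),\qquad
W_s(A^z)=\sum_{0\le k\le z}s^kg_k+O(1).
\end{equation}
\end{lemma}
\begin{proof}
Choose $b\in(\beta,x_1)$. Then $p:=\pr(\xi_1\le(1-a)b)>0$ and
$\varphi(\lambda)\ge pe^{-(1-a)b\lambda}$. Since
$(1-a)\sum_{j=1}^mA^j\le A^m$, we have, for $m\ge1$,
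$$
s^{-m}f_{-m}(y)=\frac{g_0s^{-m}e^{-A^my}}{\prod_{j=1}^m\varphi(A^j)}
\le g_0(e/p)^me^{-(x_1-b)A^m},
$$
which is summable. For $k\ge0$ we use $s^kg_k\le g_0$ and
$$
\big|\exp(-a^{k-z})-\mathbf 1\{k>z\}\big|\le a^{|k-z|}.
$$
This gives $H_s(A^z)=\sum_{k\ge0}s^kg_k\mathbf 1\{k>z\}+O(1)$, which implies
both relations in \eqref{eq:HW}.
\end{proof}

Let $x\ge x_0$. By \eqref{eq:step}, $s\,\e_yH_s(X_1)=H_s(y)$ for $y\ge x_0$.
Hence $s^{n\wedge T}H_s(X_{n\wedge T})$ is a $\pr_x$-martingale with values in
$[0,H_s(x_1)]$. Letting $n\to\infty$, we obtain $H_s(x)=\e_x[s^TH_s(X_T)]$,
where terms containing $s^T$ are zero on $\{T=\infty\}$. Substituting
$H_s=H_s(x_0)-W_s$, we arrive at our main identity:
\begin{equation}\label{eq:key}
\Delta_s(x):=H_s(x_0)\,\e_x[1-s^T]=W_s(x)-\e_x[s^TW_s(X_T)].
\end{equation}
As $X_T\in[x_1,x_0]$, it follows from \eqref{eq:HW} that $W_s(X_T)$ is bounded
by a constant. So, uniformly in $s\in[1/e,1)$ and $A^z\ge x_0$,
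\begin{equation}\label{eq:Delta}
\Delta_s(A^z)=\sum_{0\le k\le z}s^kg_k+O(1).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}(i)}
By Lemma~\ref{lem:H} and the bound $|f_k(x_0)-f_k(y)|\le g_0a^k|y-x_0|$ for
$k\ge0$, the limit
$$
W(y):=\lim_{s\uparrow1}W_s(y)=\sum_{k\in\mathbb Z}\big(f_k(x_0)-f_k(y)\big),
\quad y\ge x_1,
$$
is finite. The function $W$ is strictly increasing, and $W(x_0)=0$.

Let $s\uparrow1$ in \eqref{eq:key}. Since $H_s(x_0)\to\infty$ while
$\Delta_s(x)$ stays bounded, $T$ is almost surely finite. By bounded
convergence,
\begin{equation}\label{eq:V}
V(x):=\lim_{s\uparrow1}\Delta_s(x)=W(x)-\e_xW(X_T),\quad x\ge x_0.
\end{equation}
For given innovations, $T$ is non-decreasing in the starting point. So
$\Delta_s$ and $V$ are non-decreasing. Also,
$$
V(x_0)\ge-\e_{x_0}[W(X_1);X_1<x_0]>0
$$
by the hypothesis on $x_0$. We set $V(y):=V(x_0)$ for $y<x_0$. It follows from
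\eqref{eq:Delta} that $V(A^z)=G(z)+O(1)$, and therefore
\begin{equation}\label{eq:VG}
V(A^z)\sim U_0(z)\quad\text{as }z\to\infty,\qquad
V(A^z)\asymp1+G(z)\quad\text{for }z\in\mathbb R.
\end{equation}

It remains to check that $V$ is harmonic. All terms of the series $W(y)$ have
the sign of $y-x_0$, and $W\ge W(x_1)$, so we may take expectations term by
term. By \eqref{eq:step}, for $x\ge x_0$,
$$
\e_xW(X_1)=W(x)+\sum_{k\in\mathbb Z}\big(f_k(x)-f_{k+1}(x)\big)=W(x),
$$
because $f_k(x)\to0$ as $k\to\pm\infty$. The Markov property now gives
$$
\e_x[V(X_1);T>1]=\e_x[W(X_1)-W(X_T);T>1]=\e_x[W(X_1)-W(X_T)]=V(x).
$$

\section{Two-sided bounds for the tail of the recurrence time.}
\label{sec:bounds}
The following lemma reduces Theorem~\ref{thm:main}(ii) to \eqref{eq:Delta}.

\begin{lemma}\label{lem:jump}
Uniformly in $n\ge1$ and $x>x_0$, we have $\pr_x(T>n)\asymp\e_x[1-e^{-T/n}]$.
\end{lemma}
\begin{proof}
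Clearly, $\e_x[1-e^{-T/n}]\asymp n^{-1}\e_x[T\wedge n]\ge\pr_x(T>n)$. For the
opposite bound, put $p_n:=\pr(\xi_1>A^nx_0)\in(0,1)$. The events
$$
\{T\ge k,\ \xi_k>A^nx_0,\ \xi_j\le A^nx_0\text{ for }k<j\le n\},
\quad 1\le k\le n,
$$
are disjoint, and each of them implies $T>n$. Since $\{T\ge k\}$ depends only on
$\xi_1,\ldots,\xi_{k-1}$,
$$
\pr_x(T>n)\ge p_n(1-p_n)^n\sum_{k=1}^n\pr_x(T\ge k)
=p_n(1-p_n)^n\,\e_x[T\wedge n].
$$
Finally, $np_n(1-p_n)^n\to ce^{-c}>0$ by \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take $s=e^{-1/n}$ and write $x=A^z$. By \eqref{eq:G}, the sum in
\eqref{eq:Delta} lies between $e^{-1}G(z\wedge n)$ and $CG(z\wedge n)$.
Moreover, $\Delta_s(x)\ge\Delta_s(x_0)$. The last quantity is positive for each
$n$ and tends to $V(x_0)>0$, so it is bounded away from zero. Hence, by
\eqref{eq:Delta} and \eqref{eq:VG},
$$
\Delta_s(x)\asymp1+G(z\wedge n)\asymp V(x\wedge A^n).
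$$
By \eqref{eq:G}, \eqref{eq:HW} and \eqref{eq:VG}, we also have
$H_s(x_0)\asymp V(A^n)$. Lemma~\ref{lem:jump} states that
$\pr_x(T>n)\asymp\Delta_s(x)/H_s(x_0)$, and the claim follows.
\end{proof}

\section{Asymptotic relations: proof of Theorem~\ref{thm:main}(iii).}
\label{sec:asym}
\subsection{The tail of $T$}
By \eqref{eq:G}, \eqref{eq:HW} and \eqref{eq:V}, as $s\uparrow1$,
$$
\sum_{n\ge0}s^n\pr_x(T>n)=\frac{\Delta_s(x)}{(1-s)H_s(x_0)}
\sim\Lambda\Big(\frac1{1-s}\Big),\qquad
\Lambda(t):=\frac{V(x)\,t}{\Gamma(2-c)\,U_0(t)}.
$$
The function $\Lambda$ varies regularly with index $c$. Thus \eqref{eq:asymp}
follows from \eqref{eq:karamata} and \eqref{eq:VG}.

\subsection{The conditional limit theorem}
Fix $x>x_0$. For each $n$ we construct innovations from the Poisson process which
defines $Z$; their dependence on $n$ is not shown in the notation. The variables
$$
J_k:=\max\{y_i:\ k-1<nt_i\le k\},\quad k\ge1,
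$$
are independent, and $\pr(nJ_k\le y)=e^{-c/y}$. Put
$$
\psi(y):=\inf\{u:\ \pr(\eta_1\le u)\ge e^{-c/y}\},\quad y>0.
$$
Then $\eta_k:=\psi(nJ_k)$ and $\xi_k:=A^{\eta_k}$ have the required laws. The
function $\psi$ is non-decreasing, and $\psi(y)\sim y$ by \eqref{eq:tail}. So
for each $\varepsilon>0$ there is $C_\varepsilon$ with
\begin{equation}\label{eq:psi}
|\psi(y)^+-y|\le\varepsilon y+C_\varepsilon,\quad y>0.
\end{equation}

We now restart the chain from $x$ whenever it falls to $(0,x_0]$. That is,
$Y_0:=x$ and
$$
Y_m:=\begin{cases}
aY_{m-1}+\xi_m,&\text{if }aY_{m-1}+\xi_m>x_0,\\
x,&\text{otherwise.}
\end{cases}
$$
Let $\cS_n$ consist of $0$ and the points $m/n$ for which the second case
occurs, and let $\sigma_n:=\sigma(\cS_n)$. The pieces of $Y$ between restarts
are independent copies of $X$ started at $x$ and killed at $T$. Hence
$\sigma_n<\infty$ almost surely, and
\begin{equation}\label{eq:bolt}
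(Y_{n\sigma_n+m})_{0\le m\le n}\quad\text{has the law}\quad
\pr_x\big((X_m)_{0\le m\le n}\in\cdot\,\big|\,T>n\big).
\end{equation}

\begin{lemma}\label{lem:coupling}
Almost surely, for every $L>0$,
$$
\max_{m\le nL}\big|n^{-1}\log_AY_m-Z_{m/n}\big|\to0.
$$
\end{lemma}
\begin{proof}
Put $\rho_0:=0$ and $\rho_m:=\max_{1\le k\le m}(\eta_k-(m-k))^+$. We have
$Y_m>x_0$ and $aY_{m-1}+\xi_m\le Y_m\le\max\{x,aY_{m-1}+\xi_m\}$. By induction,
$$
\sum_{k=1}^ma^{m-k}\xi_k\le Y_m\le x+\sum_{k=1}^ma^{m-k}\xi_k .
$$
Hence $(x_0\wedge1)A^{\rho_m}\le Y_m\le(x+m)A^{\rho_m}$, and so
$\log_AY_m=\rho_m+o(n)$ uniformly in $m\le nL$. On the other hand, $Z_{m/n}$ is
within $1/n$ of $\max_{1\le k\le m}(J_k-(m-k)/n)^+$. By \eqref{eq:psi},
$$
|n^{-1}\rho_m-Z_{m/n}|\le\varepsilon\max_{t_i\le L}y_i+(C_\varepsilon+1)/n,
\quad m\le nL.
$$
Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:zeros}
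For each $t>0$, $D_t(\cS_n)\to D_t$ in probability in $[0,\infty]$.
\end{lemma}
\begin{proof}
At a restart $Y$ equals $x$. So if $D_t(\cS_n)\to u<\infty$ along a subsequence,
then $Z_{D_t(\cS_n)}\to0$ by Lemma~\ref{lem:coupling}, and thus $u\in\cR$. This
shows that $\liminf D_t(\cS_n)\ge D_t$ almost surely.

For the upper bound, fix $\varepsilon,\delta>0$ and consider the stopping time
$$
\theta:=\inf\{m\ge nt:\ Y_m\le A^{\varepsilon n}\}.
$$
On $\{D_t<\infty\}$ the process $Z$ vanishes at $D_t$ and is continuous there.
By Lemma~\ref{lem:coupling}, almost surely on this event,
$\theta\le\lceil nD_t\rceil$ for all large $n$. By the strong Markov property,
the time from $\theta$ to the next restart is distributed as $T$ for the chain
started at $Y_\theta\le A^{\varepsilon n}$. Parts (i) and (ii) of the theorem
therefore yield
$$
\limsup_{n\to\infty}\pr\big(D_t(\cS_n)>D_t+2\delta\big)
\le\limsup_{n\to\infty}\frac{CV(A^{\varepsilon n})}{V(A^{[\delta n]})}
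=C\Big(\frac\varepsilon\delta\Big)^{1-c}.
$$
It remains to let $\varepsilon\to0$.
\end{proof}

By Lemma~\ref{lem:zeros}, every subsequence has a further subsequence along
which, almost surely, $D_t(\cS_n)\to D_t$ for all rational $t>0$. Along it,
Lemmas~\ref{lem:shift} and~\ref{lem:coupling} give
$$
\big(n^{-1}\log_AY_{n\sigma_n+[nt]}\big)_{t\le1}\to(Z_{\sigma+t})_{t\le1}
\quad\text{in }D[0,1]\text{, almost surely.}
$$
So the whole sequence converges in probability. In view of \eqref{eq:bolt}, this
completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The maximal autoregressive sequence $M_n=\max\{aM_{n-1},\xi_n\}$, also studied
in \cite{DHKW}, can be treated in the same way whenever $\pr(\xi_1\le x_0)>0$.
For $k\ge0$ take
$$
g_k:=\prod_{j=0}^{k-1}\pr(\xi_1\le A^jx_0),\qquad
f_k(y):=g_k\mathbf 1\{y\le A^kx_0\},
$$
and put $f_k:=0$ for $k<0$. Then $\e_yf_k(M_1)=f_{k+1}(y)$ for $y>x_0$. The
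proof of Lemma~\ref{lem:product}, with $\mathcal E$ replaced by $x_0$, shows that
$g_ke^{u_0(k)}$ has a positive finite limit. Now $W_s$ vanishes on $(0,x_0]$, so
\eqref{eq:key} becomes the exact formula
$$
\e_x[1-s^T]=\sum_{k\ge0}s^kg_k\mathbf 1\{A^kx_0<x\}\Big/\sum_{k\ge0}s^kg_k,
\quad x>x_0.
$$
The harmonic function is $\sum_{k\ge0}g_k\mathbf 1\{A^kx_0<x\}$. The arguments
of Sections~\ref{sec:bounds} and~\ref{sec:asym} then apply, with the lower bound
$\Delta_s(x)\ge1$ and with maxima in place of sums in the construction of $Y$.
\end{remark}

\end{document}
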